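# Artin groups of finite type generated by multitwists

Claude

*Autonomous unpublished manuscript*

**Abstract.** A multitwist is a product of powers, of arbitrary signs, of Dehn twists and braid twists with disjoint supports. We prove that a homomorphism from the Artin group of type $F_4$, $E_6$, $E_7$ or $E_8$ to a mapping class group is never injective if it sends the standard generators to multitwists. This determines which Artin groups of irreducible Weyl groups can be faithfully generated by multitwists.

## 1 Introduction

Let $F$ be a compact connected oriented surface, and let $\mathcal P$ be a finite set of punctures in its interior. We write $\mathcal M(F,\mathcal P)$ for the mapping class group, in which the boundary is fixed pointwise and the punctures may be permuted. If $F$ is closed and $S=F\setminus\mathcal P$, we also write $\mathcal M(S)$. A *multitwist* is a product of powers of Dehn twists and braid twists (half twists) along pairwise disjoint circles and arcs.

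Let $\Gamma$ be a Coxeter graph with vertices $x_1,\dots,x_l$ and labels $m_{ij}$. Its Artin group $A(\Gamma)$ is generated by the $x_i$, subject to the relations $x_ix_jx_i\cdots=x_jx_ix_j\cdots$, with $m_{ij}$ letters on each side. A *twist representation* is a homomorphism $A(\Gamma)\to\mathcal M(F,\mathcal P)$ which sends every $x_i$ to a multitwist.

It is not known which Artin groups embed in mapping class groups [22]. The classical candidates for such embeddings are twist representations. Birman and Hilden [1] in type $A_l$, and Perron and Vannier [23] in type $D_l$, proved that the geometric monodromy, which sends the generators to single Dehn twists, is injective. Labruère [17] and Wajnryb [26] showed that this fails for the other graphs of the Perron–Vannier construction, in particular for $E_6$, $E_7$ and $E_8$.

Finite labels larger than $3$ require more than single Dehn twists. Crisp and Paris [7] use products of disjoint Dehn twists, and Labruère and Paris [18] combine Dehn twists with braid twists. Relations between two positive products of Dehn twists were classified by Leininger [19]. For arbitrary signs, de Pool [13] described the solutions of the relation of length three. His theorem does not cover the relation of length four which occurs in $F_4$.

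We prove that no twist representation of type $F_4$, $E_6$, $E_7$ or $E_8$ is injective, whatever the surface, the number of twists and their exponents (Theorem 3.1). This solves the embedding problem for twist representations for every connected Coxeter graph of finite type except $H_4$, hence for every irreducible Weyl group (Theorem 3.2). We do not decide the case of $H_4$, nor the problem for homomorphisms with no condition on the generators.

In Subsections 2.1 and 2.2 we give the tools for reducing to a connected system of curves and for recognizing this system when all the twists have the same sign. Subsection 2.3 recalls a theorem on harmonic maps, which will force the signs to agree. Only two representations of $A(F_4)$ then remain, and in Subsection 2.4 we find an explicit element of their kernels. The main results are stated and proved in Section 3.

## 2 Preliminaries

### 2.1 Multitwists

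We assume that $F\setminus\mathcal P$ has negative Euler characteristic and is not a sphere with four punctures. The excluded mapping class groups are virtually free and play no role. Circles are taken up to isotopy and in minimal position, and two circles *cross* if $i(s,s')>0$.

We denote the Dehn twist along $s$ by $\sigma_s$. If $s$ bounds a disk with two punctures, we denote the braid twist in this disk by $\sigma_s^{1/2}$. A multitwist is then a product $\prod\sigma_s^{w(s)}$ over a set of distinct non-crossing circles, called its *support*. The *weights* $w(s)$ are nonzero elements of $\frac12\mathbf Z$.

The next lemma is standard. Apply [15, Chapter 3] and [16, Chapter 4] to the squares of the multitwists.

**Lemma 2.1.** *A mapping class which conjugates one multitwist to another carries the support of the first to that of the second. If $s$ crosses the support of a multitwist $\alpha$, then the orbit of $s$ under $\langle\alpha\rangle$ is infinite. Consequently, commuting multitwists have non-crossing supports, and their product is a multitwist.* ∎

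Let $G$ be generated by finitely many multitwists. Their *crossing graph* has as vertices the circles of the supports, and its edges join circles which cross. Take a component with at least one edge, and add to a regular neighborhood of its circles all complementary disks with at most one puncture. We obtain in this way disjoint subsurfaces, each preserved by $G$.

Let $S_1,\dots,S_r$ be their interiors, with the punctures removed. Restriction defines homomorphisms $p_j:G\to\mathcal M(S_j)$. On a generator, $p_j$ keeps exactly the twists which belong to the $j$-th component.

**Lemma 2.2.**

(i) *An element of $\bigcap_j\ker p_j$ is a multitwist and is central in $G$.*

(ii) *If $z$ is central in $G$, then each $p_j(z)$ has finite order. Hence a nonzero power of $z$ is a multitwist.*

(iii) *No essential non-peripheral circle of $S_j$ has a finite orbit under $p_j(G)$.*

**Proof.** Twists from different components commute. So an element killed by all the $p_j$ is a product of twists along boundary circles of the subsurfaces and along isolated vertices of the graph. This gives (i).

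By Lemma 2.1, $z$ permutes the circles of the $j$-th component. They fill $S_j$, so $p_j(z)$ has finite order. This gives (ii).

A circle as in (iii) crosses the support of some generator, and Lemma 2.1 applies. ∎

The following lemma is an application of Thurston's construction [25]. For integer weights it is contained in the work of Leininger [19].

**Lemma 2.3.** *Let $\alpha,\beta$ be multitwists with positive weights, and let $K$ be a component of their crossing graph with at least one edge. Give the edge $\{s,s'\}$ the label*
$$e(s,s')=i(s,s')^2\,w(s)\,w(s').$$

(i) *If $\alpha\beta\alpha=\beta\alpha\beta$, then $K$ is one edge, with label $1$.*

(ii) *If $(\alpha\beta)^2=(\beta\alpha)^2$, then $K$ is either one edge with label $2$, or a path of two edges with labels $1$.*

*On an edge with label $1$, either $i(s,s')=1$ and both weights are $1$, or $i(s,s')=2$ and both weights are $\frac12$.*

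**Proof.** A circle in both supports is isolated, so the weights on $K$ are well defined. A circle with non-integer weight is separating, so its intersection numbers are even. Hence the labels are positive integers, and the last statement follows.

Let $\mu$ and $v$ be the Perron–Frobenius eigenvalue and a positive eigenvector of the matrix $(\sqrt{e(s,s')})$. Put $h(s)=v(s)\sqrt{w(s)}$. Place a rectangle with sides $h(s)$ and $h(s')$ at each crossing of $s$ and $s'$. This gives a flat structure on the surface filled by $K$, in which $s$ is the core of a cylinder of height $h(s)$ and circumference
$$\sum_{s'}i(s,s')h(s')=\mu h(s)/w(s).$$
A shear by $\mu$ therefore twists this cylinder by $w(s)$ turns.

If $w(s)$ is not an integer, the other circles cross the disk bounded by $s$ in parallel arcs. The corresponding side of the cylinder is then folded onto a segment joining the two punctures, and a half turn respects this folding.

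Thus the restrictions of $\alpha$ and $\beta$ are affine. The derivative is a homomorphism $\langle\alpha,\beta\rangle\to PSL_2(\mathbf R)$, with
$$\alpha\mapsto\begin{pmatrix}1&\mu\\0&1\end{pmatrix},\qquad \beta\mapsto\begin{pmatrix}1&0\\-\mu&1\end{pmatrix}.$$
In case (i), multiplying the matrices gives $\mu=1$. In case (ii), the element $(\alpha\beta)^2$ is central, so its image is trivial. Hence the trace $2-\mu^2$ of the image of $\alpha\beta$ vanishes.

The sum of the labels at any vertex is at most $\mu^2$, which proves (i). In case (ii), it shows that $K$ is an edge with label $2$, or a path or cycle with labels $1$. Among these paths and cycles, only the path with two edges has $\mu=\sqrt2$. ∎

### 2.2 Artin groups

From now on $A=A(F_4)$, numbered so that
$$m_{12}=3,\qquad m_{23}=4,\qquad m_{34}=3.$$
This group is torsion free, and its center $Z$ is generated by the fundamental element $\Delta$. For a set $X$ of generators, let $\Delta_X$ be the fundamental element of $\langle X\rangle$. Then $\Delta_X^2$ is central in $\langle X\rangle$. See [3], [12].

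Call a normal subgroup of $A$ *big* if its image in $A/Z$ is infinite.

**Lemma 2.4.** *A finite intersection of big normal subgroups is big.*

**Proof.** By Calvez and Wiest [4], $A/Z$ has a non-elementary acylindrical action on a hyperbolic space. Every infinite normal subgroup also acts non-elementarily [21, Lemma 7.1].

Let $N_1,N_2$ be big. Choose a loxodromic element $g\in N_1$, and an element $h\in N_2$ which does not preserve the pair of endpoints of $g$. Then $h$ commutes with no nonzero power of $g$ in $A/Z$. So the elements $g^nhg^{-n}h^{-1}$ of $N_1\cap N_2$ are distinct in $A/Z$. ∎

**Proposition 2.5** (Crisp [6]). *Folding of Coxeter graphs gives injective homomorphisms*
$$A(B_l)\to A(A_{2l-1}),\qquad A(I_2(p))\to A(A_{p-1}),$$
$$A(H_3)\to A(D_6),\qquad A(F_4)\to A(E_6),$$
*each of which sends every generator to a product of commuting generators.* ∎

Let $M\subset\mathbf C^4$ be the complement of the reflection hyperplanes of type $F_4$, and let $Y=M/\mathbf C^*$. The space $M$ is aspherical [12], and $\pi_1(M)$ is the pure Artin group, which has finite index in $A$ [2]. The choice of a root gives $M\cong Y\times\mathbf C^*$, hence
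$$\pi_1(M)=\pi_1(Y)\times\langle\Delta^2\rangle. \tag{2.1}$$
The positively oriented meridians of the hyperplanes are the conjugates of the $x_i^2$.

Blow up the intersections of hyperplanes in $\mathbf P^3$, in order of increasing dimension. This gives a smooth projective compactification $\overline Y$ of $Y$ whose boundary has normal crossings [11]. Modulo $\langle\Delta^2\rangle$, the meridian of each boundary component is conjugate in $A$ to some $\Delta_X^2$.

### 2.3 Holomorphic families

Let $\mathcal T$ be the Teichmüller space of $S$, assumed of positive dimension, and let $\overline{\mathcal T}$ be its Weil–Petersson completion. This is a complete CAT(0) space. A multitwist with integer weights fixes every point at which its support is pinched [10].

**Theorem 2.6** (Daskalopoulos, Mese [9]; Daskalopoulos, Wentworth [10]). *Let $V$ be a complete Kähler manifold of finite volume with finitely generated fundamental group. Let $\pi_1(V)\to\mathcal M(S)$ be a homomorphism whose image contains two independent pseudo-Anosov classes. Suppose that there is an equivariant map $\widetilde V\to\overline{\mathcal T}$ of finite energy. Then there is an equivariant pluriharmonic map $u:\widetilde V\to\mathcal T$. If $du$ has real rank at least $3$ at some point, then $u$ is holomorphic or antiholomorphic.* ∎

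Here [10, Corollary 1.3] provides a harmonic map of finite energy. By [9, Theorem 1.2], this map takes values in one stratum and has the stated properties. The stratum is $\mathcal T$, because no multicurve is invariant.

We also need the classical fact that a holomorphic degeneration twists in only one direction [14].

**Lemma 2.7.** *There is a sign $\varepsilon$, depending only on conventions, with the following property. If the monodromy of a holomorphic family of Riemann surfaces of type $S$ over the punctured disk is a multitwist with integer weights, then all its weights have sign $\varepsilon$.* ∎

### 2.4 Two representations of type $F_4$

We use the chord diagram construction of [23]. Mark on the boundary of a disk a base point, followed by the points
$$p_1,\ p_2,\ q_1,\ p_3,\ q_2,\ p_4,\ p_6,\ q_3,\ q_6,\ p_5,\ q_4,\ q_5 .$$
Attach a handle from $p_i$ to $q_i$ for each $i$, so as to obtain an orientable surface $N$. The chord $[p_i,q_i]$ and the core of the $i$-th handle form a circle $s_i$, whose Dehn twist we denote by $\sigma_i$.

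These circles form an *$E_6$ configuration*: $s_1,\dots,s_5$ is a chain, and $s_6$ meets only $s_3$, once. Every $E_6$ configuration has $N$ as its oriented regular neighborhood. Indeed, we can orient $s_3$ so that it meets $s_2,s_4,s_6$ in a prescribed cyclic order, and then orient the other circles so that all crossings have prescribed signs.

Define $\rho_E:A\to\mathcal M(N,\emptyset)$ by
$$x_1\mapsto\sigma_1\sigma_5,\qquad x_2\mapsto\sigma_2\sigma_4,\qquad x_3\mapsto\sigma_3,\qquad x_4\mapsto\sigma_6 .$$

An *$F_4$ configuration* consists of two circles $c_1,c_2$ and two arcs $a_3,a_4$ between punctures. The circle $c_2$ crosses each of $c_1$ and $a_3$ once, the arcs share one endpoint, and there are no other intersections. Its regular neighborhood $N_0$ is a torus with one boundary component and three punctures. Sending $x_1,x_2$ to the two Dehn twists and $x_3,x_4$ to the two braid twists defines a representation $\rho_F$ of $A$, by [18, Lemmas 2.1–2.3].

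Set
$$w=x_4x_3x_2x_1x_3x_2x_3,\qquad t=wx_4w^{-1},\qquad z=(x_1x_2x_3)^6,\qquad \kappa=ztz^{-1}t^{-1}.$$
As in [17] and [26], the relation below comes from curves which are disjoint although the corresponding elements of the Artin group do not commute.

**Proposition 2.8.** *The element $\kappa$ has infinite order in $A/Z$, and $\rho_E(\kappa)=1$, $\rho_F(\kappa)=1$. In particular, both kernels are big.*

**Proof.** There is a homomorphism $A\to SL_2(\mathbf Z)$ given by
$$x_1,x_2\mapsto 1,\qquad x_3\mapsto\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad x_4\mapsto\begin{pmatrix}1&0\\-1&1\end{pmatrix}.$$
The images of $z$ and $t$ are nontrivial unipotent matrices, with fixed vectors $(1,0)$ and $(3,-2)$. They do not commute, so $\kappa\neq1$. The exponent sum of $\kappa$ is zero, while that of a nontrivial element of $Z$ is not. Since $A$ is torsion free, $\kappa$ has infinite order in $A/Z$.

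We now compute in $\pi_1(N)$. Let $g_i$ be the loop which goes straight from the base point to $p_i$, follows the handle to $q_i$, and returns straight. These loops form a basis, and $g_i$ is freely homotopic to $s_i$. We abbreviate $g_i$ to $i$ and $g_i^{-1}$ to $\bar\imath$.

The twist $\sigma_i$ fixes $g_i$. It changes a straight path from the base point only if the path ends strictly between $p_i$ and $q_i$. It then multiplies the path on the left by $g_i^{\pm1}$, with a sign independent of $i$. Orient $N$ so that this sign is negative. The generators act as follows, the omitted letters being fixed:
$$\begin{array}{ll}
x_1:& 2\mapsto\bar1\,2,\quad 4\mapsto 4\,5;\\
x_2:& 1\mapsto 1\,2,\quad 3\mapsto\bar2\,3\,4,\quad 5\mapsto\bar4\,5,\quad 6\mapsto\bar4\,6\,4;\\
x_3:& 2\mapsto 2\,3,\quad 4\mapsto\bar3\,4,\quad 6\mapsto\bar3\,6;\\
x_4:& 3\mapsto 3\,6.
\end{array}$$
Apply the letters of $w$ to $6$ from right to left, reducing cyclically at each step:
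$$6\ \xrightarrow{x_3}\ \bar3\,6\ \xrightarrow{x_2}\ \bar3\,2\,\bar4\,6\ \xrightarrow{x_3}\ \bar3\,2\,3\,\bar4\,6\ \xrightarrow{x_1}\ \bar3\,\bar1\,2\,3\,\bar5\,\bar4\,6$$
$$\xrightarrow{x_2}\ \bar3\,\bar1\,3\,4\,\bar5\,\bar4\,6\ \xrightarrow{x_3}\ \bar3\,\bar1\,4\,\bar5\,\bar4\,6\ \xrightarrow{x_4}\ \bar3\,\bar1\,4\,\bar5\,\bar4 .$$

The last word does not contain $6$. So $\rho_E(t)$ is the Dehn twist along a circle homotopic into the subsurface $N'$ formed by the disk and the first five handles. This circle does not cross $\partial N'$.

On the other hand, $\rho_E(z)=(\sigma_1\sigma_5\sigma_2\sigma_4\sigma_3)^6$ is the image of $\Delta^2(A_5)$ [3]. This image is the product of the Dehn twists along the two components of $\partial N'$ ([20], [18, Proposition 2.12]). Hence $\rho_E(\kappa)=1$.

Finally, take the double cover of $N_0$ which is branched over the three punctures and trivial over $c_1$ and $c_2$. The preimage of the $F_4$ configuration is an $E_6$ configuration, and $\rho_F(x_i)$ lifts to $\rho_E(x_i)$. By the theorem of Birman and Hilden [1], a mapping class with trivial lift is trivial. Hence $\rho_F(\kappa)=1$. ∎

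## 3 The classification

**Theorem 3.1.** *Let $\Gamma$ be $F_4$, $E_6$, $E_7$ or $E_8$. Then no twist representation of $A(\Gamma)$ is injective.*

**Theorem 3.2.** *Let $\Gamma$ be a connected Coxeter graph of finite type other than $H_4$. Then $A(\Gamma)$ has an injective twist representation if and only if $\Gamma$ is $A_l$, $B_l$, $D_l$, $H_3$ or $I_2(p)$.*

Theorem 3.1 has no restriction on the genus, in contrast with the results of Castel [5], which concern arbitrary homomorphisms in small genus. By restriction to a parabolic subgroup [8], it also holds for every Coxeter graph which contains $F_4$ or $E_6$ as a full subgraph.

### 3.1 Proof of Theorem 3.1

The first step is to control the signs of the weights. We then reduce an injective representation of $A$ to one with a connected crossing graph, and identify the latter with $\rho_E$ or $\rho_F$.

**Proposition 3.3.** *Let $\varphi:A\to\mathcal M(S)$ be a twist representation whose crossing graph is connected, has an edge, and fills $S$. If $\ker\varphi$ is not big, then all the weights of $\varphi(x_1),\dots,\varphi(x_4)$ have the same sign.*

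**Proof.** The commuting elements
$$u_1=x_1^2,\qquad u_2=x_4^2,\qquad u_3=(x_1x_2)^3$$
belong to $\pi_1(M)$. The group $H_1(M)$ is free on the meridians of the hyperplanes. In it, $u_1$ and $u_2$ are single meridians, $u_3$ is the sum of the three meridians of the subsystem $\{x_1,x_2\}$, and $\Delta^2$ is the sum of all meridians. These four classes are independent. Thus $\langle u_1,u_2,u_3\rangle\cong\mathbf Z^3$ injects in $A/Z$, and $\varphi$ is injective on it. In particular, $S$ is not a sphere with four punctures.

By Lemma 2.2, $\varphi(\Delta)$ has finite order, and each $\varphi(\Delta_X^2)$ has a nonzero power which is a multitwist.

Restrict $\varphi$ to $\pi_1(Y)$ by means of (2.1). The image has finite index in $\varphi(A)$. So it contains $\mathbf Z^3$ and, by Lemma 2.2(iii), preserves no multicurve. It therefore contains two independent pseudo-Anosov classes [16].

Give $Y$ a Kähler metric of Poincaré type along $\overline Y\setminus Y$. Such a metric is complete, has finite volume, and dominates a smooth metric on $\overline Y$.

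**Assertion 1.** *There is an equivariant map $\widetilde Y\to\overline{\mathcal T}$ of finite energy.*

**Proof of Assertion 1.** Cover $\overline Y$ by finitely many coordinate polydisks $U_k$ such that $U_k\cap Y$ is a product of disks and punctured disks. The group $\pi_1(U_k\cap Y)$ is abelian and is generated by meridians of boundary components.

Each of these meridians has a nonzero power whose image is a multitwist with integer weights. By Lemma 2.1 the supports do not cross, so these multitwists fix a common point of $\overline{\mathcal T}$. Thus $\pi_1(U_k\cap Y)$ has a finite orbit in a complete CAT(0) space, and hence a fixed point. This point defines a locally constant equivariant map $f_k$ from the preimage of $U_k\cap Y$ in $\widetilde Y$ to $\overline{\mathcal T}$.

Take a smooth partition of unity $(\chi_k)$ on $\overline Y$ subordinate to the cover. Let $f(y)$ be the barycenter of the points $f_k(y)$ with masses $\chi_k(y)$. The map $f$ is equivariant.

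The distance $d(f_k,f_l)$ descends to a locally constant function on $U_k\cap U_l\cap Y$. Removing a divisor does not disconnect a connected open set, and only finitely many components of $U_k\cap U_l$ meet the compact set $\operatorname{supp}\chi_k\cap\operatorname{supp}\chi_l$. So the distances between points which receive positive mass are uniformly bounded.

The barycenter in a CAT(0) space is $1$-Lipschitz for the Wasserstein distance [24]. It follows that $f$ is uniformly locally Lipschitz for the smooth metric of $\overline Y$, hence also for the metric of $Y$. Its energy density is bounded and the volume is finite. This proves Assertion 1.

Theorem 2.6 now gives an equivariant pluriharmonic map $u:\widetilde Y\to\mathcal T$.

**Assertion 2.** *The map $u$ has real rank at least $3$ at some point.*

**Proof of Assertion 2.** Choose $n>0$ such that $\varphi(\Delta^{2n})=1$ and the $\varphi(u_k^n)$ are multitwists with integer weights. The projections of the $u_k^n$ to $\pi_1(Y)$ have the same images as the $u_k^n$. They generate a group $L\cong\mathbf Z^3$ on which $\varphi$ is injective. Since $Y$ is aspherical, there is a smooth $L$-equivariant map $\mathbf R^3\to\widetilde Y$, where $L$ acts on $\mathbf R^3$ as a lattice.

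Extend the supports of the three multitwists to a pants decomposition, and consider the normalized Fenchel–Nielsen twist coordinates. The group $\varphi(L)$ acts on them by translations, which form a lattice of rank $3$. Projecting these coordinates to the span of the lattice, we obtain a smooth composite
$$\mathbf R^3\longrightarrow\widetilde Y\xrightarrow{\ u\ }\mathcal T\longrightarrow\mathbf R^3$$
which is equivariant for an isomorphism of lattices. The induced map of $3$-tori has degree $\pm1$, so it has rank $3$ somewhere. This proves Assertion 2.

Hence $u$ is holomorphic or antiholomorphic. For each $i$, take a small punctured holomorphic disk in $Y$ around a generic point of the hyperplane of $x_i$. Over its $n$-fold cover, the monodromy is conjugate to $\varphi(x_i)^{2n}$. By Lemma 2.7, the weights of $\varphi(x_i)$ all have sign $\varepsilon$ if $u$ is holomorphic, and all have sign $-\varepsilon$ otherwise. This sign does not depend on $i$. ∎

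**Proof of Theorem 3.1.** The group $A(E_6)$ is a parabolic subgroup of $A(E_7)$ and of $A(E_8)$. By Proposition 2.5 and Lemma 2.1, an injective twist representation of any of these three groups gives one of $A$. So it suffices to treat $A$.

Suppose that $\rho:A\to\mathcal M(F,\mathcal P)$ is an injective twist representation. By Lemma 2.2(i), the intersection of the kernels of the restrictions $p_j\circ\rho$ lies in $Z$. By Lemma 2.4, one of these kernels is not big. Denote the corresponding restriction by $\varphi:A\to\mathcal M(S)$.

By Proposition 3.3, after reversing the orientation of $S$ if necessary, all the weights of $\varphi$ are positive. Let $C_i$ be the support of $\varphi(x_i)$, and let $\Lambda$ be the crossing graph. It is connected and has no isolated vertex. By Lemma 2.1, there is no crossing between $C_i$ and $C_j$ when $|i-j|\ge2$.

**Assertion.** *The sets $C_1,\dots,C_4$ are pairwise disjoint. The graph $\Lambda$ is obtained from its subgraph $K$ on $C_2\cup C_3$ by attaching one pendant edge, with label $1$, at each vertex.*

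**Proof of the Assertion.** A circle in $C_1\cap C_2$ would cross no circle of any $C_i$. So $C_1\cap C_2=\emptyset$.

Suppose that $s$ is isolated in the subgraph on $C_1\cup C_2$. Then $\varphi(x_1x_2x_1)$ fixes $s$. This element exchanges $\varphi(x_1)$ and $\varphi(x_2)$ by conjugation, so $s\in C_1\cap C_2$, which is impossible. By Lemma 2.3(i), the crossings therefore match $C_1$ bijectively with $C_2$, by edges with label $1$. The same holds for $C_4$ and $C_3$.

A circle of $C_3$ crosses $C_4$, whereas a circle of $C_1\cup C_2$ does not. So $C_3$ is disjoint from $C_1$ and $C_2$. Symmetrically, $C_2$ is disjoint from $C_4$. Finally, a circle of $C_1$ crosses $C_2$, whereas a circle of $C_4$ does not. The four sets are thus disjoint, and the description of $\Lambda$ follows. This proves the Assertion.

Since $\Lambda$ is connected, so is $K$. By Lemma 2.3, every weight is $1$ or $\frac12$, and there are three cases. In each of them we may reverse the numbering of the generators, since this is an automorphism of $A$.

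*Case 1: $K$ is one vertex.* Then $\varphi(x_1)=1$ or $\varphi(x_4)=1$, so $\ker\varphi$ is big.

*Case 2: $K$ is one edge $\{s,s'\}$, with label $2$.* The equation $i(s,s')^2w(s)w(s')=2$ forces $i(s,s')=2$ and $\{w(s),w(s')\}=\{1,\frac12\}$. We may assume that $C_1,C_2$ have weight $1$ and $C_3,C_4$ have weight $\frac12$.

Two disks with two punctures each, whose boundaries have intersection number $2$, meet in a disk with one puncture. Their arcs therefore share exactly one endpoint and are otherwise disjoint. Also, the circle of $C_2$ crosses the arc of $C_3$ once. We have an $F_4$ configuration, so $\varphi$ factors through $\rho_F$. By Proposition 2.8, $\ker\varphi$ is big.

*Case 3: $K$ is a path of two edges.* Then $\Lambda$ is the graph $E_6$, all its labels are $1$, and all the weights are equal.

They cannot equal $\frac12$. Otherwise the disk of the trivalent vertex, which contains only two punctures, would share a puncture with each of three disjoint disks. So the weights are $1$, and the circles form an $E_6$ configuration. We may assume that the trivalent vertex belongs to $C_3$. Then $\varphi$ factors through $\rho_E$, and $\ker\varphi$ is big by Proposition 2.8.

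Each case contradicts the choice of $\varphi$. ∎

### 3.2 Proof of Theorem 3.2

The groups $A(A_l)$ and $A(D_l)$ have injective representations which send the generators to Dehn twists [1], [23]. Composing with the homomorphisms of Proposition 2.5 gives injective twist representations of $A(B_l)$, $A(I_2(p))$ and $A(H_3)$. Apart from $H_4$, the remaining connected Coxeter graphs of finite type are $F_4$, $E_6$, $E_7$ and $E_8$, and Theorem 3.1 excludes them. ∎
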